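\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mm}{\mathbf{m}}

\title[Lieb--Thirring inequalities and vanishing on diagonals]{A short proof of the Lieb--Thirring inequality for wave functions vanishing on diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Larson, Lundholm and Nam that the Lieb--Thirring inequality for $(-\Delta)^s$ on $\R^d$ holds for wave functions which vanish whenever $k$ particles coincide, provided that $2s>d(k-1)$. The proof rests on Fourier inversion, Parseval's identity and the Cauchy--Schwarz inequality. It covers the full range of parameters and gives an explicit constant.
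\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider $N$ quantum particles in $\R^d$, described by a unit vector $\Psi\in L^2(\R^{dN})$. The Lieb--Thirring inequality
\begin{equation}\label{eq:LT}
 \biggl\langle\Psi,\sum_{j=1}^N(-\Delta_{x_j})^s\Psi\biggr\rangle
 \ge C\int_{\R^d}\varrho_\Psi(x)^{1+2s/d}\,dx
\end{equation}
compares their kinetic energy with a power of their density
\[
 \varrho_\Psi(x):=\sum_{j=1}^N\int_{\R^{d(N-1)}}
 |\Psi(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_N)|^2\prod_{i\ne j}dx_i ,
\]
with a constant $C>0$ that does not depend on $N$. For fermions, that is, for anti-symmetric $\Psi$, it is due to Lieb and Thirring \cite{LT75,LT76} when $s=1$, and to Daubechies \cite{Dau} for other powers. Some hypothesis on $\Psi$ is needed: for a product state $u^{\otimes N}$ the two sides grow like $N$ and $N^{1+2s/d}$.

Larson, Lundholm and Nam \cite{LLN} discovered that, when $2s>d$, it is enough that $\Psi$ vanishes whenever two particles meet. Their proof, reviewed in \cite[Section~3.3]{Nam20}, belongs to the position-space method of Lundholm and Solovej \cite{LS,LNP}. A covering lemma combines an uncertainty principle and an exclusion principle on cubes. The exclusion principle is reduced, by an induction on the particle number, to a many-body Poincar\'e inequality. That inequality is proved by compactness, using an extension theorem for fractional Sobolev spaces and an analysis of polynomials vanishing on diagonals. We know of no earlier proof of their theorem outside this scheme. For fermions, the covering step has since been simplified by Nam \cite{Nam22}.

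The fermionic inequality also has short proofs in momentum space or phase space, due to Rumin \cite{Rum}, Sabin \cite{Sab}, and Seiringer and Solovej \cite{SS}. All three use Pauli's principle, in the form that each one-body state has expected occupation at most one. No such bound follows from the vanishing condition. Indeed, the functions satisfying it are dense in $L^2(\R^{dN})$, so an occupation number can be arbitrarily close to $N$. This leads to the

\smallskip
\noindent{\bf Question:} Can the theorem of \cite{LLN} nevertheless be proved by a momentum decomposition?
\smallskip

It can. For a suitable family of wave packets centered at one point, Pauli's principle survives up to an error controlled by the kinetic energy density at that point. This gives a pointwise version of \eqref{eq:LT}, and none of the tools listed above for cubes is needed.

\section{Main results}

We use the Fourier transform $\widehat f(p)=\int f(x)e^{-2\pi i p\cdot x}\,dx$. The left side of \eqref{eq:LT} is understood as the quadratic form
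\[
 T[\Psi]:=\sum_{j=1}^N\int_{\R^{dN}}|2\pi p_j|^{2s}\,|\widehat\Psi(p_1,\dots,p_N)|^2\,dp_1\cdots dp_N ,
\]
which is continuous for the norm $\|f\|_{H^s}^2=\int(1+|2\pi p|^{2s})|\widehat f(p)|^2\,dp$ on $H^s(\R^{dN})$. For $k\ge2$ let $\triangle_k\subset(\R^d)^N$ be the set of configurations in which at least $k$ of the points $x_1,\dots,x_N$ are equal, and put
\[
 \cH_k^{s,N}(\R^d):=\overline{\bigl\{\Psi\in C_c^\infty(\R^{dN}):\Psi=0\text{ on }\triangle_k\bigr\}}^{\,H^s(\R^{dN})}.
\]
No exchange symmetry is imposed. We write $\omega_d$ for the volume of the unit ball in $\R^d$.

\begin{theorem}[Lieb--Thirring inequality under vanishing on $k$-diagonals]\label{thm:main}
Let $d\ge1$ and $k\ge2$ be integers and let $2s>d(k-1)$. Then \eqref{eq:LT} holds for all $N\ge1$ and all $\Psi\in\cH_k^{s,N}(\R^d)$ with $\|\Psi\|_{L^2}=1$, with the constant
\begin{equation}\label{eq:constant}
 C=\frac{(2\pi)^{2s}}{\omega_d^{2s/d}}\cdot\frac{1-2^{\,k-1-2s/d}}{2^k\,(12k)^{1+2s/d}} .
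\end{equation}
\end{theorem}

Let us comment on the statement and on the origin of the ideas.

1. With an unspecified constant this is \cite[Theorem~2.2]{LLN}, and the case $k=2$ is \cite[Theorem~2.1]{LLN}. What we contribute is the proof and the value \eqref{eq:constant}, which we have not tried to optimize.

2. The condition $2s>d(k-1)$ will appear as the condition for a geometric series to converge. It cannot be weakened. This is shown for $k=2$ in \cite{LLN}, and we include a short argument for all $k$ in Appendix~\ref{app:spaces}.

3. The plan of bounding $\varrho_\Psi(x)^{1+2s/d}$ at each point by an energy density built from a momentum decomposition is Rumin's \cite{Rum}. Our dyadic energy density is the one used by Sabin \cite{Sab}, except that we take sharp cutoffs in order to have exact orthogonality.

4. An exclusion bound which is linear in the particle number goes back to Dyson and Lenard \cite{DL}, and its use for Lieb--Thirring inequalities to \cite{LS}. Sorting configurations by the set of particles in a region, and bounding a many-body energy by few-body energies, are standard in that approach \cite{LS,LPS,LLN}. We apply both devices to a subspace of $L^2(\R^d)$ in place of a region, as in Fock-space localization (see \cite{Lew}). The new point is the choice of the subspace. On it, the vanishing condition becomes one linear equation for each group of $k$ particles.

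\smallskip
In Section~\ref{sec:strategy} we introduce the wave packets and deduce Theorem~\ref{thm:main} from an exclusion bound. In Section~\ref{sec:reduction} this bound is reduced to an inequality for sequences, which is proved in Section~\ref{sec:Poincare}. No result from the cited papers is used in the proofs.

\section{General strategy: a pointwise inequality}\label{sec:strategy}

In Sections~\ref{sec:strategy}--\ref{sec:Poincare} we write
\[
 \theta:=\frac{2s}{d}>k-1\ge1,\qquad \Lambda:=\frac{2^k}{1-2^{\,k-1-\theta}}\ge1 .
\]
We may and do assume that $\Psi\in C_c^\infty(\R^{dN})$, that $\|\Psi\|_{L^2}=1$ and that $\Psi=0$ on $\triangle_k$. Indeed, every normalized element of $\cH_k^{s,N}(\R^d)$ is an $H^s$-limit of such functions. The kinetic energies converge, and the densities converge in $L^1$, hence almost everywhere along a subsequence. Thus \eqref{eq:LT} passes to the limit by Fatou's lemma.

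Define a smooth, compactly supported function $F$ on $\R^d$, with values in the Hilbert space $L^2(\R^{d(N-1)};\mathbb C^N)$ (which is $\mathbb C$ if $N=1$), by
\[
 F(x):=\bigl(\Psi|_{x_1=x},\dots,\Psi|_{x_N=x}\bigr).
\]
Then $\varrho_\Psi(x)=\|F(x)\|^2$. The density of particles with momentum in a set $D\subset\R^d$ is
\[
 \varrho_D(x):=\biggl\|\int_De^{2\pi ip\cdot x}\widehat F(p)\,dp\biggr\|^2 .
\]
For $\ell\in\Z$ let $B_\ell$ be the ball of \emph{volume} $2^\ell$ centered at the origin. The shell $S_\ell:=B_{\ell+1}\setminus B_\ell$ also has volume $2^\ell$. Our kinetic energy density is
\[
 \tau(x):=\sum_{\ell\in\Z}2^{\theta\ell}\varrho_{S_\ell}(x).
\]
Since $2^\ell\le\omega_d|p|^d$ on $S_\ell$, Plancherel's theorem gives
\begin{equation}\label{eq:tau}
 \int_{\R^d}\tau(x)\,dx=\sum_{\ell\in\Z}2^{\theta\ell}\int_{S_\ell}\|\widehat F(p)\|^2\,dp
 \le\frac{\omega_d^{\theta}}{(2\pi)^{2s}}\,T[\Psi].
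\end{equation}

Now fix a point $x\in\R^d$ and a level $L\in\Z$. Partition momentum space into the ball $D_0:=B_L$ and the shells $D_m:=S_{L+m-1}$, $m\ge1$. We attach to these sets the numbers
\[
 v_0:=1,\quad\lambda_0:=0,\qquad\text{and}\qquad
 v_m:=2^{m-1},\quad\lambda_m:=v_m^{1+\theta}\quad(m\ge1),
\]
so that $|D_m|=2^Lv_m$. The wave packets $u_m\in L^2(\R^d)$ given by
\begin{equation}\label{eq:packets}
 \widehat{u}_m(p):=|D_m|^{-1/2}\,\mathbf 1_{D_m}(p)\,e^{-2\pi ip\cdot x},\qquad m\ge0,
\end{equation}
are orthonormal. The expected number of particles in the state $u_m$ is
\begin{equation}\label{eq:nm}
 n_m:=\biggl\|\int_{\R^d}\overline{u_m(y)}\,F(y)\,dy\biggr\|^2=\frac{\varrho_{D_m}(x)}{2^Lv_m},
\end{equation}
again by Plancherel's theorem. We define the local particle number and the local energy by
\[
 \cN:=\sum_{m\ge0}n_m,\qquad\cE:=\sum_{m\ge0}\lambda_mn_m .
\]
From \eqref{eq:nm} we obtain
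\begin{equation}\label{eq:E-tau}
 2^{(1+\theta)L}\,\cE=\sum_{\ell\ge L}2^{\theta\ell}\varrho_{S_\ell}(x)\le\tau(x).
\end{equation}
The theorem follows from two bounds, each valid for all $x$ and $L$.

\begin{lemma}[Uncertainty]\label{lem:uncertainty}
We have $\varrho_\Psi(x)\le3\cdot2^L(\cN+\cE)$.
\end{lemma}

\begin{proof}
By Fourier inversion and the triangle inequality, $\|F(x)\|\le\sum_{m\ge0}\varrho_{D_m}(x)^{1/2}$. Hence \eqref{eq:nm} and the Cauchy--Schwarz inequality give
\[
 \varrho_\Psi(x)\le2^L\Bigl(\sum_{m\ge0}\sqrt{v_mn_m}\Bigr)^2
 \le2^L\Bigl(1+\sum_{m\ge1}v_m^{-\theta}\Bigr)(n_0+\cE).
\]
Here $\sum_{m\ge1}v_m^{-\theta}\le2$ because $\theta\ge1$, and $n_0\le\cN$.
\end{proof}

\begin{lemma}[Exclusion]\label{lem:exclusion}
We have $\cN\le k-1+k\Lambda\,\cE$.
\end{lemma}

This is the substitute for Pauli's principle: at most $k-1$ particles fit into the packets at no cost in energy. It is proved in the next two sections.

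\begin{proof}[Conclusion of Theorem~\ref{thm:main}]
Let $x$ be a point with $\varrho_\Psi(x)>0$, and choose $L\in\Z$ such that
\[
 6k\cdot2^L\le\varrho_\Psi(x)<12k\cdot2^L .
\]
The two lemmas give $2k\le\cN+\cE\le k-1+(k+1)\Lambda\,\cE$, and so $\cE\ge1/\Lambda$. By \eqref{eq:E-tau},
\begin{equation}\label{eq:pointwise}
 \tau(x)\ge\frac1\Lambda\Bigl(\frac{\varrho_\Psi(x)}{12k}\Bigr)^{1+\theta}.
\end{equation}
This also holds where $\varrho_\Psi(x)=0$. Integrating \eqref{eq:pointwise} and using \eqref{eq:tau}, we get \eqref{eq:LT} with the constant \eqref{eq:constant}.
\end{proof}

\section{Reduction of exclusion to \texorpdfstring{$k$}{k} particles}\label{sec:reduction}

For $\mu=(\mu_1,\dots,\mu_k)\in\N_0^k$ we abbreviate
\[
 v(\mu):=v_{\mu_1}\cdots v_{\mu_k},\qquad\lambda(\mu):=\lambda_{\mu_1}+\dots+\lambda_{\mu_k}.
\]
We say that $a:\N_0^k\to\mathbb C$ has \emph{mean zero} if the series $\sum_\mu\sqrt{v(\mu)}\,a(\mu)$ converges absolutely and its sum is $0$.

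\begin{lemma}[A $k$-body gap implies exclusion]\label{lem:reduction}
Suppose that every $a$ with mean zero satisfies
\begin{equation}\label{eq:gap}
 \sum_{\mu\in\N_0^k}|a(\mu)|^2\le\Lambda\sum_{\mu\in\N_0^k}\lambda(\mu)\,|a(\mu)|^2 .
\end{equation}
Then $\cN\le k-1+k\Lambda\,\cE$.
\end{lemma}

\begin{proof}
The orthogonal complement of the packets is infinite-dimensional, so we can extend them to an orthonormal basis $(u_m)_{m\in\Z}$ of $L^2(\R^d)$. Let
\[
 c(\mm):=\langle u_{m_1}\otimes\dots\otimes u_{m_N},\Psi\rangle,\qquad\mm=(m_1,\dots,m_N)\in\Z^N .
\]
By Parseval's identity, $\sum_{\mm}|c(\mm)|^2=1$ and $n_m=\sum_{j=1}^N\sum_{\mm:\,m_j=m}|c(\mm)|^2$. We partition $\Z^N$ according to the set $J\subseteq\{1,\dots,N\}$ of particles which are in the packets:
\[
 I_J:=\{\mm\in\Z^N:m_j\ge0\Leftrightarrow j\in J\},\qquad w_J:=\sum_{\mm\in I_J}|c(\mm)|^2 .
\]
Then
\begin{equation}\label{eq:sectors}
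 \sum_Jw_J=1,\qquad\cN=\sum_J|J|\,w_J,\qquad
 \cE=\sum_J\sum_{\mm\in I_J}\sum_{j\in J}\lambda_{m_j}|c(\mm)|^2 .
\end{equation}

\smallskip
\noindent{\bf Step 1.} Let $A\subseteq\{1,\dots,N\}$ have $k$ elements, and fix $m_j\in\Z$ for all $j\notin A$. We claim that $c(\mm)$ has mean zero as a function of $(m_j)_{j\in A}\in\N_0^k$.

To ease the notation let $A=\{1,\dots,k\}$. The function
\[
 g(x_1,\dots,x_k):=\int_{\R^{d(N-k)}}\Psi(x_1,\dots,x_N)\prod_{j>k}\overline{u_{m_j}(x_j)}\,dx_j
\]
(with $g=\Psi$ if $N=k$) lies in $C_c^\infty(\R^{dk})$. It vanishes at $(x,\dots,x)$, since $\Psi=0$ on $\triangle_k$. By Fourier inversion and \eqref{eq:packets},
\begin{align*}
 0=g(x,\dots,x)
 &=\sum_{\mu\in\N_0^k}\int_{D_{\mu_1}\times\dots\times D_{\mu_k}}
   e^{2\pi i(p_1+\dots+p_k)\cdot x}\,\widehat g(p_1,\dots,p_k)\,dp_1\cdots dp_k\\
 &=2^{kL/2}\sum_{\mu\in\N_0^k}\sqrt{v(\mu)}\;c(\mu,m_{k+1},\dots,m_N).
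\end{align*}
The series converges absolutely because $\widehat g\in L^1$. This proves the claim.

\smallskip
\noindent{\bf Step 2.} Let $A\subseteq J$ with $|A|=k$. In the product set $I_J$, the indices $(m_j)_{j\in A}$ run through all of $\N_0^k$. By Step~1 we may apply \eqref{eq:gap} in these indices. Summing over the remaining ones gives
\[
 w_J\le\Lambda\sum_{\mm\in I_J}\sum_{j\in A}\lambda_{m_j}|c(\mm)|^2 .
\]
The set $J$ contains $\lfloor|J|/k\rfloor$ disjoint such sets $A$ (none if $|J|<k$). We add the corresponding inequalities and sum over $J$. By \eqref{eq:sectors} the result is
\[
 \sum_J\bigl\lfloor|J|/k\bigr\rfloor\,w_J\le\Lambda\,\cE .
\]
Since $|J|\le k-1+k\lfloor|J|/k\rfloor$, the first two identities in \eqref{eq:sectors} finish the proof.
\end{proof}

\section{A discrete Poincar\'e inequality}\label{sec:Poincare}

It remains to verify \eqref{eq:gap}. The argument is a discrete form of the usual Fourier proof of the Sobolev trace theorem.

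\begin{lemma}[Poincar\'e inequality for sequences]\label{lem:Poincare}
If $a:\N_0^k\to\mathbb C$ has mean zero, then \eqref{eq:gap} holds.
\end{lemma}

\begin{proof}
Put $Q:=\sum_\mu\lambda(\mu)|a(\mu)|^2$. Since $\lambda(\mu)\ge1$ for $\mu\ne0$, we have $\sum_{\mu\ne0}|a(\mu)|^2\le Q$. For the remaining term, the mean zero condition and the Cauchy--Schwarz inequality give
\[
 |a(0)|^2=\Bigl|\sum_{\mu\ne0}\sqrt{v(\mu)}\,a(\mu)\Bigr|^2\le Q\sum_{\mu\ne0}\frac{v(\mu)}{\lambda(\mu)} .
\]
Consider the $\mu$ whose largest entry is $r\ge1$. They satisfy $\lambda(\mu)\ge v_r^{1+\theta}$. Because $v_0+\dots+v_{r-1}=v_r$, the sum of their weights $v(\mu)$ is $(2v_r)^k-v_r^k$. As $\theta>k-1$, it follows that
\[
 \sum_{\mu\ne0}\frac{v(\mu)}{\lambda(\mu)}
 \le(2^k-1)\sum_{r\ge1}v_r^{\,k-1-\theta}
 =\frac{2^k-1}{1-2^{\,k-1-\theta}}\le\Lambda-1 .
\]
Altogether $\sum_\mu|a(\mu)|^2\le\Lambda Q$.
\end{proof}

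Lemmas~\ref{lem:reduction} and~\ref{lem:Poincare} prove Lemma~\ref{lem:exclusion}, and the proof of Theorem~\ref{thm:main} is complete.

\smallskip
We end by explaining why this step is easier than its counterpart on a cube. There, every polynomial of degree less than $s$ has zero energy, and $k$ particles can vanish on the diagonal at no cost (see the counterexample in \cite[Section~5]{LLN}). Among the packets only $u_0$ has zero energy. So the only $k$-body state to be excluded is $u_0^{\otimes k}$, and one linear equation excludes it.

\appendix

\section{Optimality of the condition on \texorpdfstring{$s$}{s}}\label{app:spaces}

The following standard capacity argument is not used above. For $k=2$ the statement is contained in \cite[Appendix~B]{LLN}.

\begin{proposition}
If $0<2s\le d(k-1)$, then $\cH_k^{s,N}(\R^d)=H^s(\R^{dN})$. Consequently, \eqref{eq:LT} does not hold on these spaces with a constant $C>0$ independent of $N$.
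\end{proposition}

\begin{proof}
Let $q:=d(k-1)$. For $R>0$ define $\chi_R\in C^\infty(\R^q)$ by
\[
 \widehat\chi_R(p):=\frac1{Z_R}\,\frac{\mathbf 1_{\{|p|<R\}}}{1+|2\pi p|^{2s}},\qquad
 Z_R:=\int_{|p|<R}\frac{dp}{1+|2\pi p|^{2s}} .
\]
Then $\chi_R(0)=1$, and $\|\chi_R\|_{H^s}^2=1/Z_R\to0$ as $R\to\infty$ because $2s\le q$.

The set $\triangle_k$ is a finite union of subspaces of codimension $q$. Write one of them as $\{y=0\}$ in orthonormal coordinates $(y,z)\in\R^q\times\R^{dN-q}$. Given $\Psi\in C_c^\infty(\R^{dN})$, the function $\Psi_R:=(1-\chi_R(y))\Psi$ lies in $C_c^\infty(\R^{dN})$. It vanishes on this subspace and wherever $\Psi$ vanishes. Choose $\eta\in C_c^\infty(\R^{dN-q})$ with $\eta(z)=1$ whenever $(y,z)\in\operatorname{supp}\Psi$. Multiplication by $\Psi$ is bounded on $H^s$, so
\[
 \|\Psi-\Psi_R\|_{H^s}=\|\Psi\cdot(\chi_R\otimes\eta)\|_{H^s}
 \le C_{\Psi,s}\|\chi_R\|_{H^s}\|\eta\|_{H^s}\to0 .
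\]
Treating the subspaces one after another, we find that $\Psi\in\cH_k^{s,N}(\R^d)$. The first claim follows since $C_c^\infty$ is dense in $H^s$. For the second, take $\Psi=u^{\otimes N}$ with a fixed normalized $u\in C_c^\infty(\R^d)$ and let $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dau} I.~Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Commun. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem{DL} F.~J. Dyson and A.~Lenard, \emph{Stability of matter. I}, J. Math. Phys. \textbf{8} (1967), 423--434.

\bibitem{LLN} S.~Larson, D.~Lundholm and P.~T. Nam, \emph{Lieb--Thirring inequalities for wave functions vanishing on the diagonal set}, Ann. Henri Lebesgue \textbf{4} (2021), 251--282; arXiv:1901.04963.

\bibitem{Lew} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595.

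\bibitem{LT75} E.~H. Lieb and W.~E. Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{LT76} E.~H. Lieb and W.~E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{LNP} D.~Lundholm, P.~T. Nam and F.~Portmann, \emph{Fractional Hardy--Lieb--Thirring and related inequalities for interacting systems}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 1343--1382.

\bibitem{LPS} D.~Lundholm, F.~Portmann and J.~P. Solovej, \emph{Lieb--Thirring bounds for interacting Bose gases}, Commun. Math. Phys. \textbf{335} (2015), 1019--1056.

\bibitem{LS} D.~Lundholm and J.~P. Solovej, \emph{Hardy and Lieb--Thirring inequalities for anyons}, Commun. Math. Phys. \textbf{322} (2013), 883--908.

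\bibitem{Nam20} P.~T. Nam, \emph{Direct methods to Lieb--Thirring kinetic inequalities}, arXiv:2012.12045.

\bibitem{Nam22} P.~T. Nam, \emph{A proof of the Lieb--Thirring inequality via the Besicovitch covering lemma}, arXiv:2206.15368.

\bibitem{Rum} M.~Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{Sab} J.~Sabin, \emph{Littlewood--Paley decomposition of operator densities and application to a new proof of the Lieb--Thirring inequality}, Math. Phys. Anal. Geom. \textbf{19} (2016); arXiv:1506.06612.

\bibitem{SS} R.~Seiringer and J.~P. Solovej, \emph{A simple approach to Lieb--Thirring type inequalities}, J. Funct. Anal. \textbf{285} (2023), 110129.

\end{thebibliography}

\end{document}
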